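\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\rd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\rde}{\rho_{\rm dense}}
\newcommand{\rsp}{\rho_{\rm sparse}}
\newcommand{\rwa}{\rho_{\rm wave}}

\title{Deconvolution when the characteristic function of the noise vanishes:\\ minimax rates, Fourier restriction and the failure of adaptation}
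\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deconvolution on $\bR^d$, $d\ge2$, under $\bL_p$-loss, for compactly supported functions from Nikol'skii classes. The noise is ordinary smooth, but its characteristic function has simple zeros at arbitrarily high frequencies. If the zero set has $k$ nonzero principal curvatures and $p>2+2/k$, we prove that adaptation costs a power of the sample size, already between two classes. This applies to the noise density $ce^{-\|x\|}$ for a generic smooth norm that does not embed in $\bL_1$. For zero sets of nonzero Gaussian curvature we find the minimax exponent, which has a third zone besides the dense and sparse ones. In the plane the exponent is obtained for all parameters, and a nearly adaptive estimator exists if and only if $p\le4$. For $d\ge3$ the exponent is obtained whenever the norm index of the class lies outside $(2,2d/(d-1))$. Inside this interval our formula follows from the Bochner--Riesz conjecture and implies the Fourier restriction conjecture.
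\end{abstract}

\noindent\emph{AMS subject classifications:} 62G05, 62G20, 42B15.\\
\emph{Keywords:} deconvolution, adaptive estimation, $\bL_p$-risk, Nikol'skii class, Fourier restriction.

\section{Introduction}

Let $Z_1,\ldots,Z_n$ be i.i.d.\ vectors in $\bR^d$, $d\ge2$, with density
\begin{equation}\label{eq:model}
\mathfrak p=f\star g,
\end{equation}
where the probability density $g$ is known and $f$ is to be estimated. This is the case $\alpha=1$ of the convolution structure density model $\mathfrak p=(1-\alpha)f+\alpha f\star g$ of Lepski and Willer \cite{LW17,LW19}. As in that model, $f$ may be any integrable function for which $\mathfrak p$ is a probability density. When $f\ge0$, we observe sums $Z_i=X_i+Y_i$ of independent vectors with densities $f$ and $g$. For $p\in[1,\infty)$, the maximal and minimax risks on a class $\bF$ are
$$
\cR^{(p)}_n[\hat f;\bF]=\sup_{f\in\bF}\big(\bE_f\|\hat f-f\|_p^p\big)^{1/p},\qquad \phi_n(\bF)=\inf_{\hat f}\cR^{(p)}_n[\hat f;\bF].
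$$

Write $\check g(t)=\int g(x)e^{-ix\cdot t}\rd x$. Lepski and Willer assume a polynomial lower bound on $|\check g|$. For moderately ill-posed noise they construct a single estimator that is minimax up to logarithmic factors over a scale of Nikol'skii classes. We ask what remains of this picture when $\check g$ changes sign at high frequencies. The question is specific to $\alpha=1$, since $1-\alpha+\alpha\check g$ tends to $1-\alpha$ at infinity.

Both the rates and the possibility of adaptation change. A superposition of exponentials $e^{ix\cdot t}$ with $\check g(t)=0$, which we call a \emph{wave}, is almost invisible in (\ref{eq:model}). If the zero set is curved, a wave can focus, and it then consists of a high peak and a low, widely spread tail. The peak fits into one Nikol'skii class and the tail into another, although the whole wave fits into neither. The union of the two classes is therefore much harder than each of them.

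\subsection{Adaptive estimation. Objectives}

Let $B_T$ be the closed centered ball of radius $T$, and let $\varphi(D)$ be the Fourier multiplier with symbol $\varphi$. Fix smooth, radial, nonnegative, compactly supported $\chi_0,\chi$, with $\chi$ supported in $\{1/2\le|t|\le2\}$ and $\chi_0^2(t)+\sum_{j\ge1}\chi^2(2^{-j}t)=1$. Put $\Delta_0=\chi_0(D)$ and $\Delta_j=\chi(2^{-j}D)$. The isotropic Nikol'skii norm is
$$
\|f\|_{\beta,r}=\sup_{j\ge0}2^{j\beta}\|\Delta_jf\|_r .
$$
For $\vartheta=(\beta,r,L)$, let $\bF_\vartheta$ consist of all $f$ supported in $B_1$ such that $\|f\|_{\beta,r}\le L$ and $f\star g$ is a probability density. Let $\bF^+_\vartheta$ be the subset of probability densities. We fix a smooth density $f_0$ that is supported in $B_1$ and positive in its interior, and set
$$
\Theta_p=\big\{(\beta,r,L):\ 1\le r\le\infty,\ \ \beta>(d/r-d/p)_+,\ \ L\ge2\|f_0\|_{\beta,r}\big\}.
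$$
An estimator is called \emph{nearly adaptive} if $\cR^{(p)}_n[\hat f;\bF_\vartheta]\le n^{o(1)}\phi_n(\bF_\vartheta)$ for every $\vartheta\in\Theta_p$. Our objectives are to find the exponent of $\phi_n(\bF_\vartheta)$ and to decide whether a nearly adaptive estimator exists.

\paragraph{Earlier work.}
The dense and sparse zones of direct density estimation are described in \cite{DJKP,GL14}. For deconvolution with $\check g\ne0$ see \cite{Fan,CL13,Reb,LW17,LW19}. In the moderately ill-posed problems treated there, adaptation costs at most a logarithm.

Zeros of $\check g$ have been studied mainly on the line, under pointwise or $\bL_2$-loss \cite{HM,BG,GK}. These works show that the tails of $f$ then matter, which is our reason for fixing the support. An increase of the degree of ill-posedness by $1/2$, as in Theorem \ref{th:upper}(i), was found for periodic boxcar deconvolution in \cite{JR}.

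Cai and Low \cite{CL05} showed that adaptation between convex classes can cost a power of $n$ when a linear functional is estimated. Our two-point argument between classes follows their principle. We know of no earlier polynomial cost for a global $\bL_p$-loss over the Nikol'skii scale with known noise.

Choosing the smoothest function that passes a multiscale family of linear tests is an idea of Nemirovski \cite{Nem}. Our tests come from Lemma \ref{lem:net}, an entropy counterpart of the Schatten bound of Frank and Sabin \cite{FS}. Its proof combines the kernel splitting of the Stein--Tomas argument \cite{Stein} with Maurey's empirical method \cite{Pis}, used in the sup-norm as in \cite{RV}. Restriction estimates were applied to signal recovery with missing frequencies in \cite{IM}. The far-field argument behind Theorem \ref{th:restriction} is close in spirit to \cite{Tao}.

\subsection{Assumptions on the function $g$}

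\begin{assumption}\label{a1}
The density $g$ is even. There are $\mu>d$, $\lambda_0\ge1$, $c>0$ and constants $C_l$ such that, for all multi-indices $l$ and all $|t|,|x|\ge\lambda_0$,
$$
|\partial^l\check g(t)|\le C_l|t|^{-\mu-|l|},\qquad |\check g(t)|+|t||\nabla\check g(t)|\ge c|t|^{-\mu},\qquad |\partial^lg(x)|\le C_lg(x).
$$
\end{assumption}

The middle inequality replaces the usual condition $|\check g(t)|\ge c|t|^{-\mu}$ and allows simple zeros. The last one holds, for instance, if $g$ has compact support. Since $\mu>d$, the density $g$ is bounded.

A zero $t$ of $\check g$ with $|t|\ge\lambda_0$ is called \emph{$k$-curved} if at least $k$ principal curvatures of the hypersurface $\{\check g=0\}$ at $t$ have modulus at least $c/|t|$.

\begin{assumption}\label{a2}
There are $k\in\{1,\ldots,d-1\}$ and $C>1$ such that every shell $\{\lambda\le|t|\le C\lambda\}$, $\lambda\ge\lambda_0$, contains a $k$-curved zero.
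\end{assumption}

\begin{assumption}\label{a3}
Assumption \ref{a2} holds with $k=d-1$, and all zeros with $|t|\ge\lambda_0$ are $(d-1)$-curved.
\end{assumption}

Put
$$
p_k=2+2/k,\qquad p_c=p_{d-1}=2d/(d-1),\qquad m_\lambda(t)=\lambda^\mu\check g(\lambda t).
$$
For $\lambda\ge4\lambda_0$ the functions $m_\lambda$ are real, even and uniformly smooth on $\{1/4\le|t|\le4\}$. We also fix a smooth radial function $0\le\zeta\le1$, equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$.

\begin{example}\label{ex:norm}
Let $d\ge3$ and $g(x)=ce^{-\|x\|}$, where the norm is smooth away from the origin. This is the noise of the $K$-norm mechanism in differential privacy \cite{HT}. Here $\mu=d+1$, and $m_\lambda$ converges with all derivatives to a homogeneous function $m_\infty$, a negative multiple of the Fourier transform of the norm. The spherical mean of $m_\infty$ is positive, and $m_\infty\ge0$ if and only if the normed space embeds isometrically in $\bL_1$ \cite[Theorem 6.10]{Kol}.

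Suppose that it does not embed and that $0$ is a regular value of $m_\infty$. The second condition is generic: by Sard's theorem it holds for the norm $\|x\|+\e|x|$ for almost every $\e>0$. Then $\{m_\infty=0\}$ is a nonempty smooth cone. It cannot be flat. Otherwise it would contain a punctured hyperplane, on which the normal derivative of $m_\infty$ is odd and hence vanishes somewhere. So Assumptions \ref{a1} and \ref{a2} hold with $k=1$.
\end{example}

\begin{example}\label{ex:radial}
Let $\check h$ be smooth and radial, with $\check h(t)=|t|^{-\mu}\cos(\ln|t|)$ for $|t|\ge1$ and $\mu>d$. The density $g=c\zeta(\|h\|_\infty+h)$ has $\check g=c\check h$ up to a Schwartz function. It satisfies Assumptions \ref{a1} and \ref{a3} in every dimension $d\ge2$. The same construction with an even $\check h$ equal to $|t|^{-\mu-2}(|t|^2-2t_d^2)$ for $|t|\ge1$ gives Assumptions \ref{a1} and \ref{a2} with $k=d-2$, when $d\ge3$.
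\end{example}

\section{Selection rule and bounds for the $\bL_p$-risk}

We write $a\lesssim b$ for $a\le Cb$, and $a\lap b$ for $a\le C(\ln n)^Cb$. Constants may depend on $g,d,p$ and on the classes under consideration, and $n$ is large. Introduce
\begin{gather*}
\rde(\beta)=\frac{\beta}{2\beta+2\mu+d+1},\qquad
\rsp(\beta,r)=\frac{\beta-d/r+d/p}{2(\beta-d/r)+2\mu+d},\\
\rwa(\beta,q)=\frac{\beta-d/q+d/p}{2(\beta-d/q)+2\mu+d+1},
\end{gather*}
and
\begin{align}
\rho(\beta,r)&=\min\big\{\rde(\beta),\ \rsp(\beta,r),\ \rwa(\beta,r\vee p_k)\big\},\label{eq:rho}\\
\rho^\flat(\beta,r)&=\min\big\{\rde(\beta),\ \rwa(\beta,r)\big\}.\nonumber
\end{align}
Both exponents lie in $(0,1/2)$ on $\Theta_p$. Since $\rwa(\beta,r)<\rsp(\beta,r)$, they coincide for $r\ge p_k$. For $r\ge p$ both equal $\rde(\beta)$.

\subsection{Selection rule}

\paragraph{Multipliers.}
Fix an even real Schwartz function $\theta$ on $\bR$ such that $\theta(0)=1$ and $\check\theta$ is supported in $\{1\le|\tau|\le2\}$. Let $\lambda\in[4\lambda_0,n^{1/d}]$ be a power of two and write $m=m_\lambda$. For $R=1,2,4,\ldots$ put
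$$
K_1=(1-\theta(m))\chi,\qquad K_R=\big(\theta(Rm/2)-\theta(Rm)\big)\chi\quad(R\ge2),\qquad Q_R=\frac{K_R\chi}{Rm}.
$$
These functions are smooth, and $K_R$ selects the frequencies at distance about $1/R$ from the zeros of $m$. The rule uses $R\le R_\lambda$, where $R_\lambda$ is the least power of two with $c_0R_\lambda\ge3\lambda$. The constant $c_0=c_0(g)$ is given by Lemma \ref{lem:kernel} below.

\paragraph{Nets.}
Let $\Gamma=\bZ^d\cap B_{2\lambda}$, and identify $z\in\bR^\Gamma$ with the measure $\sum z_x\delta_x$. For an integer $1\le V\le|\Gamma|$, let $\cC_V$ be the set of $\xi\in\{-1,0,1\}^\Gamma$ with at most $V$ nonzero entries.

\begin{lemma}\label{lem:net}
Let Assumptions \ref{a1} and \ref{a3} hold. For all such $\lambda,R,V$ and all $s\ge1$ there is a map $\pi_s:\cC_V\to\cC_V$ for which $z=\xi-\pi_s\xi$ always satisfies
$$
\|K_R(D)z\|_2^2+\|Q_R(D)z\|_2^2\lesssim Vs/R,\qquad \|K_R(D)z\|_\infty\lesssim(s/R)^{(d+1)/2}.
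$$
The map takes at most $\exp\{CV^2s^{-d-1}\ln^2n\}$ values, and $\pi_s=0$ if $s^{d+1}\ge V^2$.
\end{lemma}

\paragraph{Tests.}
For each $\lambda$ and $R\le R_\lambda$ consider the following vectors $z$ with weights $H$:
\begin{itemize}
\item[(a)] $z=\delta_x$ with $x\in\Gamma$, and $H=1$;
\item[(b)] under Assumption \ref{a3}, also $z=\pi_s\xi-\pi_{2s}\xi$ and $H=V^2s^{-d-1}$, where $V\le|\Gamma|$, $\xi\in\cC_V$, and $s\ge1$ is a power of two with $s^{d+1}<V^2$.
\end{itemize}
Whenever $\varphi=Q_R(D)z\neq0$, form the function
$$
\psi(y)=\frac{\sqrt{n\lambda^d}}{\sqrt H\,\|\varphi\|_2\ln^3n}\,\varphi(\lambda y).
$$
Add the real and imaginary parts of $\sqrt n(\ln n)^{-3}e^{it\cdot y}$, $t\in n^{-1}\bZ^d\cap B_1$, with weight $H=1$. This defines a finite family of tests.

Let $\hat S_\psi$ be an integer nearest to $n^{-1}\sum_i\psi(Z_i)$. An integrable function $f'$ supported in $B_1$ is \emph{compatible} with the data if
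$$
\Big|\int\psi\,[f'\star g]-\hat S_\psi\Big|\le2\quad\text{for every test }\psi.
$$

\paragraph{The rule.}
Fix an interval $I\subset[1,\infty]$ and an index $\varrho\in\{\rho,\rho^\flat\}$. A \emph{candidate} is a triple $(f',\beta,r)$ such that $f'$ is compatible and
$$
r\in I,\qquad (d/r-d/p)_++1/\ln n\le\beta\le\ln\ln n,\qquad\|f'\|_{\beta,r}\le\ln n .
$$
Choose a candidate that maximizes $\varrho(\beta,r)$ up to $1/\ln n$, and let $\hat f_{I,\varrho}$ be its first component. If there is no candidate, put $\hat f_{I,\varrho}=0$. The estimator depends on the data through finitely many integers, so it is measurable.

\subsection{Bounds for the $\bL_p$-risk}

One of our bounds uses the Bochner--Riesz estimate for the zero set: for every $\e>0$,
\begin{equation}\tag{BR}
\|K_R(D)\|_{\bL_{p_c}\to\bL_{p_c}}\le C_\e R^\e\quad\text{uniformly in $\lambda$ and $R$.}
\end{equation}

\begin{remark}\label{rem:BR}
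Let Assumptions \ref{a1} and \ref{a3} hold. Apply stationary phase in $(t,\tau)$ to formula (\ref{eq:osc}) below. Up to an error with bounded $\bL_1$-norm, the kernel of $K_R(D)$ is a finite sum of terms $R^{-(d+1)/2}e^{iR\Phi(x/R)}A(x/R)$. The amplitudes $A$ are uniformly smooth and supported in a fixed annulus. The phases $\Phi$ are homogeneous of degree one, with Hessians of rank $d-1$.

For $d=2$, the Carleson--Sj\"olin theorem \cite{CS,Hor} states that convolution with $e^{iR\Phi}A$ has norm $O(R^{-1/2+\e})$ on $\bL_4$. Its constants depend only on the nondegeneracy bounds and on finitely many derivatives. Hence \emph{(BR) always holds when $d=2$}. For radial $g$, the phase is a multiple of $|x|$, and (BR) is the dyadic form of the classical Bochner--Riesz conjecture. A proof of that conjecture for $d=3$ is given in the recent preprint \cite{OAI}, on which we do not rely.
\end{remark}

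\begin{theorem}\label{th:upper}
Let Assumption \ref{a1} hold, and let $\vartheta=(\beta,r,L)\in\Theta_p$.
\begin{itemize}
\item[(i)] With $I=[1,\infty]$, one has $\cR^{(p)}_n[\hat f_{I,\rho^\flat};\bF_\vartheta]\lap n^{-\rho^\flat(\beta,r)}$.
\item[(ii)] Under Assumption \ref{a3}, with $r\in I=[1,2]$, one has $\cR^{(p)}_n[\hat f_{I,\rho};\bF_\vartheta]\lap n^{-\rho(\beta,r)}$.
\item[(iii)] Under Assumption \ref{a3} and (BR), with $r\in I=[1,p_c]$, one has $\cR^{(p)}_n[\hat f_{I,\rho};\bF_\vartheta]\le n^{-\rho(\beta,r)+o(1)}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:lower}
Let Assumptions \ref{a1} and \ref{a2} hold. Then $n^{-\rho(\beta,r)}\lap\phi_n(\bF^+_\vartheta)$ for every $\vartheta\in\Theta_p$.
\end{theorem}

Thus (\ref{eq:rho}) is the minimax exponent of both $\bF_\vartheta$ and $\bF^+_\vartheta$ whenever $r\ge p_k\wedge p$. Under Assumption \ref{a3} this also holds for $r\le2$, and it holds for all $r$ if $d=2$ or (BR) is true. In the latter case each of the two halves $r\le p_c$ and $r\ge p_c$ of the scale has its own adaptive estimator. The next result shows that the two estimators cannot in general be merged.

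\subsection{Some consequences for adaptive estimation}

\begin{theorem}\label{th:failure}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $p>2+2/k$. Then there are $\vartheta_1,\vartheta_2\in\Theta_p$ and $\delta>0$ such that, for all large $n$,
$$
\phi_n(\bF_{\vartheta_1}\cup\bF_{\vartheta_2})\ \ge\ n^{\delta}\big[\phi_n(\bF_{\vartheta_1})+\phi_n(\bF_{\vartheta_2})\big].
$$
In particular, no nearly adaptive estimator exists. If $p>2+2/k+2d/(2\mu+d+1)$, the same holds with $\bF^+$ in place of $\bF$.
\end{theorem}

For the noise of Example \ref{ex:norm}, adaptation is therefore impossible for all $p>4$. Over probability densities it is impossible for all $p\ge14/3$.

\begin{corollary}\label{cor}
Let Assumptions \ref{a1} and \ref{a3} hold. If $d=2$, a nearly adaptive estimator exists if and only if $p\le4$. If $d\ge3$, it exists for $p\le2$ and does not exist for $p>2d/(d-1)$. Under (BR) it exists if and only if $p\le2d/(d-1)$.
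\end{corollary}

The recourse to a conjecture of harmonic analysis when $2<r<p_c$ cannot be avoided.

\begin{theorem}\label{th:restriction}
Let $g$ be radial and satisfy Assumptions \ref{a1} and \ref{a3}. Suppose that $\phi_n(\bF^+_\vartheta)\le n^{-\rho(\beta,r)+o(1)}$ for all $p$ and all $\vartheta\in\Theta_p$. Then, for all $p>2d/(d-1)$, $\e>0$, $T\ge2$ and bounded $b$,
$$
\Big\|\int_{|t|=1}e^{ix\cdot t}b(t)\,\varsigma(\rd t)\Big\|_{\bL_p(B_T)}\le C_{p,\e}T^\e\|b\|_\infty,
$$
where $\varsigma$ is surface measure. This is Stein's restriction conjecture in its local form.
\end{theorem}

\paragraph{Discussion.}
The three terms of (\ref{eq:rho}) correspond to three least favorable perturbations: a random wave filling the support, a single bump, and a single focusing wave. The tail of the focusing wave dominates its $\bL_r$-norm when $r<p_c$. This is why the third exponent stops depending on $r$ at $p_c$.

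Several questions remain open. We have not optimized the logarithmic factors, and the rule is not computationally efficient. For $k<d-1$ and $r<p_k\wedge p$, our upper and lower bounds need not match. Finally, the exact threshold in Corollary \ref{cor} concerns the classes $\bF_\vartheta$. For $\bF_\vartheta^+$ we do not know whether adaptation is possible when $p_c<p\le p_c+2d/(2\mu+d+1)$.

\section{Proofs}

We use two classical facts. The first is the Plancherel--P\'olya inequality: if $F\in\bL_q$ has spectrum in $B_2$, then
\begin{equation}\label{eq:PP}
\|F\|_q\asymp\|F\|_{\ell_q(\bZ^d)},\qquad1\le q\le\infty,
\end{equation}
and the same holds with $|F(x)|$ replaced on the right by its supremum over $x+[0,1]^d$.

The second concerns a smooth compactly supported density on a hypersurface with $k$ nonzero principal curvatures. Its Fourier transform is $O((1+|x|)^{-k/2})$. The constant depends only on the curvature bound and on finitely many derivatives \cite[Chapter VIII]{Stein}.

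\subsection{Proof of Theorem \ref{th:upper}}

The theorem follows from one probabilistic and one deterministic statement. In case (iii) only, $a\lap b$ is to be read as $a\le C_\e n^\e b$ for every $\e>0$.

\begin{proposition}\label{prop:prob}
For every $N$, uniformly over $f\in\bF_\vartheta$, the function $f$ is compatible with $\bP_f$-probability $1-O(n^{-N})$.
\end{proposition}

\begin{proposition}\label{prop:det}
In each case of Theorem \ref{th:upper}, any two candidates $(f_i,\beta_i,r_i)$, $i=1,2$, satisfy
$$
\|f_1-f_2\|_p\lap\max_in^{-\varrho(\beta_i,r_i)},
$$
with constants independent of the candidates.
\end{proposition}

\subsubsection{Proof of the theorem}

If $f$ is compatible and $n$ is large, then $(f,\beta,r)$ is a candidate. The selected candidate has index at least $\varrho(\beta,r)-1/\ln n$. Proposition \ref{prop:det} then gives $\|\hat f_{I,\varrho}-f\|_p\lap n^{-\varrho(\beta,r)}$.

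For any candidate $(f',\beta',r')$, Young's inequality (if $r'\le p$) or H\"older's inequality (if $r'>p$) gives
\begin{equation}\label{eq:tail}
\|\Delta_j^2f'\|_{\bL_p(B_1)}\lesssim2^{-jb'}\ln n,\qquad b'=\beta'-(d/r'-d/p)_+\ge1/\ln n .
\end{equation}
Hence $\|\hat f_{I,\varrho}\|_p\lap1$ always, and the exceptional event of Proposition \ref{prop:prob} contributes negligibly to the risk. \qed

\subsubsection{Preliminaries and proof of Lemma \ref{lem:net}}

\begin{lemma}\label{lem:kernel}
Let Assumption \ref{a1} hold. Let $F$ be a Schwartz function on $\bR$, let $\chi_1$ be a positive integer power of $\chi$, and let $G$ be the kernel of the multiplier $F(Rm)\chi_1$. The following hold uniformly in $\lambda\ge4\lambda_0$ and $R\ge1$.
\begin{itemize}
\item[(i)] The integral of $|F(Rm)\chi_1|$ over any ball of radius $\delta\le1$ is $\lesssim\delta^{d-1}/R$. In particular, $\|G\|_\infty\lesssim1/R$.
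\item[(ii)] There is $c_0=c_0(g)>0$ such that, if $\check F$ is supported in $\{1/2\le|\tau|\le2\}$, then $|G(x)|\le C_NR^{-N}$ for $|x|\le c_0R$ and every $N$.
\item[(iii)] Under Assumption \ref{a3}, $|G(x)|\lesssim R^{-1}(1+|x|)^{-(d-1)/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a small $c_1>0$ and split $\chi_1$ into boundedly many uniformly smooth pieces with small supports. By Assumption \ref{a1}, each piece is of one of two kinds. On a piece of the first kind, $|m|\ge c_1$. There all derivatives of $F(Rm)$ are $O(R^{-N})$, and the three claims are immediate.

On a piece of the second kind, $|m|\le2c_1$ and $|\partial_em|\ge c$ for some unit vector $e$. Taking $m$ as a coordinate gives (i). For (ii), write the contribution of the piece, still denoted by $\chi_1$, as
\begin{equation}\label{eq:osc}
(2\pi)^{-d-1}\iint\check F(\tau)e^{i(x\cdot t+\tau Rm(t))}\chi_1(t)\,\rd t\,\rd\tau .
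\end{equation}
For $|x|\le c_0R$, the derivative of the phase in the direction $e$ has modulus $\gtrsim R$. Repeated integration by parts proves (ii).

Under Assumption \ref{a3}, and for small $c_1$, all level sets of $m$ in the piece have Gaussian curvature bounded away from zero. The coarea formula bounds the contribution by $C(1+|x|)^{-(d-1)/2}\int|F(Ry)|\rd y$, which proves (iii).
\end{proof}

The lemma applies to $K_R$, $K_R^2$ and $Q_R^2$. For $R=1$ note that $m$ is bounded on the support of $\chi$, so $1-\theta$ may be cut off at infinity. In particular,
\begin{equation}\label{eq:kernels}
\|Q_R(D)\delta_0\|_2^2\lesssim1/R,\qquad\|K_R(D)\delta_0\|_\infty\lesssim1/R .
\end{equation}
Under Assumption \ref{a3}, parts (ii) and (iii) improve the second bound to $R^{-(d+1)/2}$.

\begin{proof}[Proof of Lemma \ref{lem:net}]
$1^0.$ Let $G$ be the kernel of $K_R^2+Q_R^2$. Split it as $G'+G''$ with $G'=\zeta(\cdot/s)G$. The Fourier transform of $G'$ is a multiple of $\check G\star s^d\check\zeta(s\,\cdot)$. Covering the support of $\check G$ by balls of radius $1/s$ and using Lemma \ref{lem:kernel}(i), we bound it by $C(s/R)(1+|t|)^{-d-1}$. Its periodization is then $O(s/R)$, so convolution with $G'$ has norm $\lesssim s/R$ on $\ell_2(\bZ^d)$. Consequently, for $z\in\cC_V-\cC_V$,
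\begin{equation}\label{eq:form}
\|K_R(D)z\|_2^2+\|Q_R(D)z\|_2^2=\sum_{x,y}G(x-y)z_xz_y\lesssim\frac{Vs}{R}+V\|G''\star z\|_{\ell_\infty(\Gamma)} .
\end{equation}
By Lemma \ref{lem:kernel}(iii), $\|G''\|_\infty\lesssim R^{-1}s^{-(d-1)/2}$.

$2^0.$ Define a linear map with at most $n^C$ coordinates by
$$
\Psi z=\Big((R/s)\,G''\star z\big|_\Gamma,\ \ (R/s)^{(d+1)/2}K_R(D)z\big|_{\bZ^d\cap B_{\lambda^6}}\Big).
$$
Then $\|\Psi\delta_y\|_\infty\lesssim s^{-(d+1)/2}$ for all $y\in\Gamma$. It suffices to arrange that $z=\xi-\pi_s\xi$ satisfies $\|\Psi z\|_\infty\lesssim1$. Indeed, the $\bL_2$ bounds then follow from (\ref{eq:form}). The sup-norm bound follows from (\ref{eq:PP}), because outside $B_{\lambda^6}$ Lemma \ref{lem:kernel}(iii) gives $|K_R(D)z|\lesssim\lambda^dR^{-1}\lambda^{-3(d-1)}\lesssim R^{-(d+1)/2}$.

$3^0.$ If $s^{d+1}\ge V^2$, then $\|\Psi\xi\|_\infty\lesssim1$ and we take $\pi_s=0$. Otherwise let $M=\lceil V^2s^{-d-1}\ln n\rceil$. Given $\xi$, consider the random vector equal to $V\xi_y\delta_y$ with probability $1/V$ for each $y$ in the support of $\xi$, and to $0$ with the remaining probability. Its mean is $\xi$. By Hoeffding's inequality and a union bound, some realization $\bar\xi$ of the average of $M$ independent copies satisfies
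$$
\|\Psi(\xi-\bar\xi)\|_\infty\lesssim Vs^{-(d+1)/2}\sqrt{(\ln n)/M}\lesssim1 .
$$
There are at most $(2|\Gamma|+1)^M$ possible values of $\bar\xi$. Group the elements of $\cC_V$ according to $\bar\xi$, and let $\pi_s$ map each group to one of its members.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:prob}}

Let $X=\max_\psi|n^{-1}\sum_i\psi(Z_i)-\bE_f\psi(Z_1)|$. If $X\le1$, then $f$ is compatible. By symmetrization, the $\bL_{\ln n}$-norm of $X$ is at most twice that of $X'=\max_\psi|n^{-1}\sum_i\epsilon_i\psi(Z_i)|$, where the $\epsilon_i$ are independent random signs.

Let $N_\lambda$ be the largest number of observations in a cube of the grid $\lambda^{-1}\bZ^d$, and let $\nu=1+\max_\lambda\lambda^dN_\lambda/n$. Since $\|\mathfrak p\|_\infty\le\|g\|_\infty\|f\|_1\lesssim1$, a union bound over the cubes gives, for integers $x\ge1$,
$$
\bP_f(N_\lambda\ge x)\le n(Cn\lambda^{-d})^{x-1}/x!\,.
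$$
This is at most $n2^{-x}$ for $x\ge C'n\lambda^{-d}$. As $\lambda^d\le n$, the $\bL_{\ln n}$-norm of $\nu$ is $O(\ln n)$.

By (\ref{eq:PP}), $\sum_i\varphi^2(\lambda Z_i)\lesssim N_\lambda\|\varphi\|_2^2$. Given the data, each average in $X'$ is therefore subgaussian with variance factor $C\nu/(H\ln^6n)$. Lemma \ref{lem:net} implies $\sum_\psi e^{-CH\ln^2n}\le1$ for large $C$. A union bound shows that the conditional $\bL_{\ln n}$-norm of $X'$ is $O(\sqrt\nu/\ln^2n)$. Markov's inequality now gives $\bP_f(X>1)\le(C\ln^{-3/2}n)^{\ln n}$. \qed

\subsubsection{Proof of Proposition \ref{prop:det}}\label{sec:det}

Put $u=f_1-f_2$, so that $|\int\psi\,[u\star g]|\le4$ for every test. For $\lambda=2^j\in[4\lambda_0,n^{1/d}]$ set
$$
U=u(\cdot/\lambda),\qquad h=\chi(D)U,\qquad\sigma=\lambda^{\mu+d/2}n^{-1/2},\qquad A_i=\lambda^{d/r_i-\beta_i}\ln n .
$$
Then $h=h_1-h_2$ with $\|h_i\|_{r_i}\le A_i$. For $\varphi=Q_R(D)z$,
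$$
\int\varphi(\lambda y)[u\star g](y)\rd y=\lambda^{-d-\mu}\langle\varphi,m(D)U\rangle=\lambda^{-d-\mu}R^{-1}\langle z,K_R(D)h\rangle .
$$
Thus every tested vector $z$ satisfies
\begin{equation}\label{eq:test}
|\langle z,K_R(D)h\rangle|\lap\sigma R\sqrt H\,\|Q_R(D)z\|_2 .
\end{equation}
By (\ref{eq:kernels}), the tests (a) give
\begin{equation}\label{eq:point}
|K_R(D)h(x)|\lap\sigma\sqrt R,\qquad x\in\Gamma .
\end{equation}

$1^0.$ \emph{Use of the support.} Let $v=\sum_{R\le R_\lambda}K_R(D)h$. The sum telescopes, so $\chi(D)h-v$ is the image of $U$ under the multiplier $\theta(R_\lambda m)\chi^2$. Since $U$ is supported in $B_\lambda$, Lemma \ref{lem:kernel}(ii) bounds this difference by $C\lambda^{-1}\|u\|_1$ on $\Gamma$. Outside $B_{2\lambda}$ we have $|\chi(D)h(x)|\le C_N|x|^{-N}\lambda^d\|u\|_1$. Put
$$
v_0=\min\{|\chi(D)h|,|v|\}\quad\text{on }\Gamma .
$$
By (\ref{eq:PP}),
\begin{equation}\label{eq:level}
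\|\Delta_j^2u\|_p\le C\lambda^{-d/p}\|v_0\|_{\ell_p(\Gamma)}+C\lambda^{-1}\|u\|_1 .
\end{equation}
Fix $j_1$, independent of $n$ and with $2^{j_1}\ge4\lambda_0$, such that the last terms sum over $j\ge j_1$ to at most $\|u\|_p/4$.

$2^0.$ \emph{Low and high frequencies.} Near the origin $\check g\ge1/2$, and $\check u$ is Lipschitz with constant $\|u\|_1\lap1$. The trigonometric tests therefore give $\sup_{|t|\le c}|\check u(t)|\lap n^{-1/2}$.

The exponentials with $|t|\le c$ span a dense subspace of $C(B_1)$, because a measure on $B_1$ has an entire Fourier transform. Let $P$ be the kernel of $\sum_{j<j_1}\Delta_j^2$. The family $\{P(x-\cdot):x\in B_1\}$ is compact in $C(B_1)$. It can thus be approximated, within any fixed accuracy, by combinations of finitely many such exponentials with bounded coefficients. Hence
$$
\|P\star u\|_{\bL_p(B_1)}\le C\sup_{|t|\le c}|\check u(t)|+\|u\|_p/4 .
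$$

By (\ref{eq:tail}), the levels $2^j>n^{1/d}$ contribute $\lap\max_in^{-b_i/d}$, where $b_i=\beta_i-(d/r_i-d/p)_+$. We have $b_i/d>\varrho(\beta_i,r_i)$. For $r_i\ge p$ this follows from $\varrho\le\rde$, and for $r_i<p$ from $\varrho\le\rsp$ and $\mu>d$. Absorbing the two terms $\|u\|_p/4$, we get
\begin{equation}\label{eq:reduction}
\|u\|_p\lap n^{-1/2}+\max_in^{-b_i/d}+\max_\lambda\lambda^{-d/p}\|v_0\|_{\ell_p(\Gamma)} .
\end{equation}

$3^0.$ \emph{One level set.} Fix $\lambda$. Let $a$ be the $V$-th largest value of $v_0$, with $V$ chosen to maximize $aV^{1/p}$. Let $E\subset\Gamma$ be a set of $V$ points on which $v_0\ge a$. Write $V=\ell^d$, so that $1\le\ell\lesssim\lambda$. Since $\|v_0\|^p_{\ell_p}\le a^pV\sum_{i\le|\Gamma|}1/i$, it remains to bound
$$
Y=a(\ell/\lambda)^{d/p}.
$$
On $E$ we have both $|v|\ge a$ and $|\chi(D)h|\ge a$. By (\ref{eq:point}) and (\ref{eq:PP}) respectively,
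\begin{equation}\label{eq:trivial}
a\lap\sigma\sqrt\lambda,\qquad a\lesssim\max_iA_iV^{-1/r_i}.
\end{equation}
Put $q_i=r_i$ in case (i) and $q_i=p_c$ in the other cases. We claim that there are $R_0\in[\ell,C\lambda]$ and $i\in\{1,2\}$ such that
\begin{equation}\label{eq:key}
a\lap\sigma\sqrt{R_0},\qquad a\lap A_iV^{-1/r_i}(\ell/R_0)^{d/r_i-d/q_i}.
\end{equation}
In case (i) this is (\ref{eq:trivial}) with $R_0=\ell\vee\lambda$.

$4^0.$ \emph{Proof of (\ref{eq:key}) in cases (ii) and (iii).} Let $\xi=1_E\operatorname{sign}v$, and let $R_0\ge\ell$ be arbitrary for the moment. Then
$$
aV\le\sum_{R\le R_\lambda}\langle\xi,K_R(D)h\rangle .
$$
By (\ref{eq:point}), the terms with $R\le R_0$ contribute $\lap\sigma\sqrt{R_0}\,V$.

For $R>R_0$, let $s$ be the power of two in $[\ell R/R_0,2\ell R/R_0)$. Decompose
$$
\xi=z+\sum_{s'=s,2s,4s,\ldots}(\pi_{s'}\xi-\pi_{2s'}\xi),\qquad z=\xi-\pi_s\xi .
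$$
The sum is finite, and its nonzero terms are tested vectors. By (\ref{eq:test}) and Lemma \ref{lem:net}, it contributes at most a logarithmic factor times
$$
\sum_{s'}\sigma R\,\frac{V}{s'^{(d+1)/2}}\Big(\frac{Vs'}{R}\Big)^{1/2}\lesssim\sigma\sqrt R\,V(\ell/s)^{d/2}\le\sigma\sqrt R\,V(R_0/R)^{d/2}\le\sigma\sqrt{R_0}\,V .
$$
The remainder $z$ contributes at most $\sum_iA_i\|K_R(D)z\|_{r_i'}$, where $r'$ denotes the conjugate exponent. We have
\begin{equation}\label{eq:residual}
\|K_R(D)z\|_{r'}\lap V^{1-1/r}(\ell/R_0)^{d/r-(d-1)/2},\qquad r\in I .
\end{equation}
For $r=1$ and $r=2$ this is Lemma \ref{lem:net}. For $r=p_c$ it follows from the dual of (BR), applied to $\tilde\chi(D)z$, where $\tilde\chi$ is a smooth cutoff equal to $1$ on the support of $\chi$. Indeed, $\|\tilde\chi(D)z\|_{r'}\lesssim\|z\|_{\ell_{r'}}\le2V^{1/r'}$. H\"older's inequality gives the intermediate values of $r$, with uniform constants.

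Since $(d-1)/2=d/p_c$, we have found $\Lambda\lap1$ such that, for all $R_0\ge\ell$,
$$
a\le\Lambda\Big[\sigma\sqrt{R_0}+\max_iA_iV^{-1/r_i}(\ell/R_0)^{d/r_i-d/p_c}\Big].
$$
By (\ref{eq:trivial}) we may also assume $a\le\Lambda\sigma\sqrt\lambda$. Take $R_0=\ell\vee(a/(2\Lambda\sigma))^2$. Then $R_0\lesssim\lambda$, and the first bound in (\ref{eq:key}) holds. If $R_0=\ell$, the second bound is (\ref{eq:trivial}). Otherwise $\Lambda\sigma\sqrt{R_0}=a/2$, and the second bound follows from the last display.

$5^0.$ \emph{Computation of the exponent.} Drop the index $i$ in (\ref{eq:key}) and write $\varrho=\varrho(\beta,r)$. Put $x_1=\ell$, $x_2=\lambda/R_0$ and $x_3=R_0/\ell$. Then $\lambda=x_1x_2x_3$ and $Y=a(x_2x_3)^{-d/p}$, and (\ref{eq:key}) reads
$$
a\lap n^{-1/2}x_2^{\mu+d/2}(x_1x_3)^{\mu+(d+1)/2},\qquad a\lap x_1^{-\beta}x_2^{d/r-\beta}x_3^{d/q-\beta}.
$$
Their geometric mean with weights $2\varrho$ and $1-2\varrho$ gives
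\begin{equation}\label{eq:LP}
Y\lap n^{-\varrho}x_1^{e_1}x_2^{e_2}x_3^{e_3},
\end{equation}
where
\begin{align*}
e_1&=(2\beta+2\mu+d+1)\,[\varrho-\rde(\beta)],\\
e_2&=(2\beta-2d/r+2\mu+d)\,[\varrho-\rsp(\beta,r)],\\
e_3&=(2\beta-2d/q+2\mu+d+1)\,[\varrho-\rwa(\beta,q)].
\end{align*}
These exponents are nonpositive and of size $O(\ln\ln n)$, while $x_1,x_2,x_3\gtrsim1$. Thus $Y\lap n^{-\varrho}$, and (\ref{eq:reduction}) completes the proof. \qed

\subsection{Proof of Theorem \ref{th:lower}}

\subsubsection{Auxiliary results}

For a smooth real function $w$ supported in $B_{1/2}$ put
$$
w^\circ=w-\zeta\,\frac{\int w}{\int\zeta},\qquad f_w=f_0+w^\circ,\qquad
\mathcal D^2(w)=\int\big[\check g^2(t)+(1+|t|)^{-2\mu-2}\big]|\check w(t)|^2\rd t .
$$

\begin{lemma}\label{lem:hyp}
For each $\vartheta\in\Theta_p$ there is $c>0$ such that $\|w\|_{\beta,r}\le c$ implies $f_w\in\bF_\vartheta$. If moreover $w\ge-c$, then $f_w\in\bF_\vartheta^+$. For two such functions $w,w'$, possibly associated with different $\vartheta$,
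$$
{\rm KL}(\bP_{f_w},\bP_{f_{w'}})\lesssim n\mathcal D^2(w-w'),\qquad\|f_w-f_{w'}\|_p\ge\|w-w'\|_p-C\mathcal D(w-w').
$$
\end{lemma}

\begin{proof}
The norm $\mathcal D$ dominates the Sobolev norm of order $-\mu-1$. Hence $|\int wF|\lesssim\mathcal D(w)\|F\|_{C^N(B_1)}$ with $N=\lceil\mu+1\rceil$. In particular $|\int w|\lesssim\mathcal D(w)$. This proves the last claim and shows that $\mathcal D(w^\circ)\lesssim\mathcal D(w)$.

For large $|x|$, Assumption \ref{a1} gives $g(x-y)\asymp g(x)$ for $y\in B_1$. Therefore
$$
[f_0\star g](x)\gtrsim g(x),\qquad|[w^\circ\star g](x)|\lesssim\min\{\|w\|_1,\mathcal D(w)\}\,g(x).
$$
On the remaining compact part of $\operatorname{supp}g+B_{1/2}$, the continuous function $f_0\star g$ is bounded below, and $|w^\circ\star g|\lesssim\|w\|_1$. Elsewhere $w^\circ\star g=0$.

Since $\|w\|_1\lesssim\|w\|_{\beta,r}$, we obtain $f_w\star g\ge\frac12f_0\star g$ for small $c$, and the membership claims follow. The same bounds give $\int(w^\circ\star g)^2/(f_0\star g)\lesssim\mathcal D^2(w)$. Applied to $w-w'$, this controls the $\chi^2$-divergence and hence the Kullback--Leibler divergence.
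\end{proof}

To check the Nikol'skii constraint we use the following implication, valid for $\lambda\ge1$:
\begin{equation}\label{eq:norm}
\|\partial^lw\|_r\le M\lambda^{|l|}\ \text{ for }|l|\le\beta+1\quad\Longrightarrow\quad\|w\|_{\beta,r}\lesssim M\lambda^\beta .
\end{equation}
It holds because $\|\Delta_jw\|_r\lesssim M\min\{1,(\lambda2^{-j})^{\lfloor\beta\rfloor+1}\}$.

\begin{lemma}\label{lem:two}
Let $W$ be real and bounded, with spectrum in $B_2$. Let $\lambda\ge1$, $a>0$ and $M_r=\sup_y\|W\|_{\bL_r(y+B_\lambda)}$. If $a\lambda^{\beta-d/r}M_r$ is small enough and $a\mathcal D(\zeta W(\lambda\,\cdot))\lesssim n^{-1/2}$, then
$$
a\lambda^{-d/p}\|W\|_{\bL_p(B_{\lambda/4})}\lesssim\phi_n(\bF^+_\vartheta)+n^{-1/2}.
$$
\end{lemma}

\begin{proof}
The function $W$ equals its convolution with a fixed Schwartz function. So, for large $C$, the envelope $\bar W=C|W|\star(1+|x|^2)^{-d}$ satisfies $\bar W\ge|W|$ and $|\partial^lW|+|\partial^l\bar W|\lesssim\bar W$. By Minkowski's inequality, $\|\bar W\|_{\bL_r(B_\lambda)}\lesssim M_r$. Apply (\ref{eq:norm}) and Lemma \ref{lem:hyp} to the nonnegative functions $a\zeta\,(\bar W\pm W)(\lambda\,\cdot)$. The two hypotheses have bounded divergence, and the two-point bound \cite[Theorem 2.2]{Tsy} gives the claim.
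\end{proof}

\paragraph{Waves.}
By Assumption \ref{a2}, within a constant factor of any large number there is $\lambda=|t_0|$ with $t_0$ a $k$-curved zero. Let $\Sigma$ be the part of $\{m_\lambda=0\}$ within a small fixed distance of $t_0/\lambda$. It is a uniformly smooth graph, and we denote its surface measure by $\varsigma$. For $t\in\Sigma$ and $t'\in\bR^d$,
$$
|\check g(t')|+(1+|t'|)^{-\mu-1}\lesssim\lambda^{-\mu-1}(1+|t'-\lambda t|)^{\mu+1}.
$$
For $|t'-\lambda t|\le\lambda/2$ this follows from the mean value theorem. Otherwise it holds because the left side is bounded. As $\check\zeta$ decays rapidly, every wave $W(x)=\operatorname{Re}\int_\Sigma e^{ix\cdot t}\nu(\rd t)$ satisfies
\begin{equation}\label{eq:Dwave}
\mathcal D^2(\zeta W(\lambda\,\cdot))\lesssim\lambda^{-2\mu-2}\|J\|_2^2\lesssim\lambda^{-2\mu-2}|\nu|(\Sigma)\,\|J\|_\infty,\qquad J(t')=\int_\Sigma\frac{|\nu|(\rd t)}{(1+|t'-\lambda t|)^{2d}} .
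\end{equation}
If $\nu=b\varsigma$ with $|b|\le1$, then $\|J\|_\infty\lesssim\lambda^{1-d}$, and so
\begin{equation}\label{eq:Dfocus}
\mathcal D(\zeta W(\lambda\,\cdot))\lesssim\lambda^{-\mu-(d+1)/2}.
\end{equation}

The \emph{focusing wave} $W_*$ is obtained by taking for $b$ a nonnegative smooth bump of fixed size on $\Sigma$. It satisfies $W_*\ge c$ on $B_c$. By curvature, $|\partial^lW_*(x)|\lesssim(1+|x|)^{-k/2}$. Plancherel's theorem on hyperplanes parallel to the base of the graph gives $\int_{B_T}|\partial^lW_*|^2\lesssim T$. Hence, for $2\le q\le\infty$ and $T\gtrsim1$,
\begin{equation}\label{eq:shell}
\|\partial^lW_*\|_{\bL_q(B_{2T}\setminus B_T)}\lesssim T^{-\gamma(q)},\qquad\gamma(q)=\frac k2-\frac{k+1}q .
\end{equation}
Note that $\gamma(p_k)=0$, and that $\gamma(q)>0$ for $q>p_k$.

\subsubsection{Proof of the theorem}

$1^0.$ \emph{Sparse zone.} Let $\check W=\chi$. Then $M_r\lesssim1$. Moreover $\mathcal D(\zeta W(\lambda\,\cdot))\lesssim\lambda^{-\mu-d/2}$, since removing $\zeta$ changes the function by $O(\lambda^{-N})$ in $\bL_2$. Apply Lemma \ref{lem:two} with $a=c\lambda^{d/r-\beta}$ and $\lambda^{2(\beta-d/r)+2\mu+d}=n$. This gives $\phi_n(\bF_\vartheta^+)\gtrsim n^{-\rsp(\beta,r)}$.

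$2^0.$ \emph{Wave zone.} Let $W=W_*$ and $q=r\vee p_k$. Summing (\ref{eq:shell}) over shells gives $M_q\lesssim\ln\lambda$. By H\"older's inequality, $M_r\lesssim\lambda^{d/r-d/q}\ln\lambda$. Take $a=c\lambda^{d/q-\beta}/\ln\lambda$ and $\lambda^{2(\beta-d/q)+2\mu+d+1}\asymp n$. Lemma \ref{lem:two} and (\ref{eq:Dfocus}) give $\phi_n(\bF_\vartheta^+)\gtrsim n^{-\rwa(\beta,q)}/\ln n$.

$3^0.$ \emph{Dense zone.} Take $\lambda^{2\beta+2\mu+d+1}\asymp n$ and $a=c\lambda^{-\beta}/\sqrt{\ln\lambda}$. Choose $M\asymp\lambda^{d-1}$ points $t_i\in\Sigma$ at mutual distances at least $C/\lambda$. For large $C$, the Gram matrix of the functions $\zeta(x)\cos(\lambda t_i\cdot x)$ is diagonally dominant, and its least eigenvalue is bounded below. For $\epsilon\in\{-1,1\}^M$ put
$$
W_\epsilon(x)=M^{-1/2}\sum_i\epsilon_i\cos(t_i\cdot x),\qquad w_\epsilon=a\zeta W_\epsilon(\lambda\,\cdot).
$$
Apply Hoeffding's inequality on a grid of mesh $\lambda^{-d}$. For at least half of all $\epsilon$ it gives $|\partial^lW_\epsilon|\lesssim\sqrt{\ln\lambda}$ on $B_\lambda$ for all $|l|\le\beta+1$. For these $\epsilon$ we have $f_{w_\epsilon}\in\bF^+_\vartheta$, by (\ref{eq:norm}) and Lemma \ref{lem:hyp}.

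A greedy choice among them yields $e^{cM}$ vectors at mutual Hamming distances at least $M/8$. For two distinct chosen vectors,
$$
\|w_\epsilon-w_{\epsilon'}\|_p\gtrsim\|w_\epsilon-w_{\epsilon'}\|_1\ge\frac{\|w_\epsilon-w_{\epsilon'}\|_2^2}{\|w_\epsilon-w_{\epsilon'}\|_\infty}\gtrsim\frac a{\sqrt{\ln\lambda}} .
$$
On the other hand, (\ref{eq:Dwave}) gives $\mathcal D(w_\epsilon)\lesssim a\lambda^{-\mu-1}$. The divergences are thus $O(\lambda^{d-1}/\ln\lambda)=o(M)$. Fano's inequality yields $\phi_n(\bF^+_\vartheta)\gtrsim n^{-\rde(\beta)}/\ln n$. \qed

\subsection{Proofs of Theorem \ref{th:failure} and Corollary \ref{cor}}

Write $\rwa(\beta,r)=\rho_*(\beta-d/r)$, where
$$
\rho_*(\tau)=\frac{\tau+d/p}{2\tau+2\mu+d+1}.
$$
This function increases strictly from $0$ to $1/2$ on $(-d/p,\infty)$. With $\tau=\beta-d/r$ we have the identity $\rho_*(\tau)(2\beta+2\mu+d+1)-\beta=d/p-(1-2\rho_*(\tau))d/r$. Therefore
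\begin{equation}\label{eq:zone}
\rho_*(\tau)<\rde(\beta)\iff r<p\,(1-2\rho_*(\tau)).
\end{equation}
Since $p>p_k$, we can fix $\tau_1>-d/p$ and $r_2$ such that
\begin{equation}\label{eq:choice}
p_k<r_2<p\,(1-2\rho_*(\tau_1)).
\end{equation}
Let $\beta_1=\tau_1+d$ and $\vartheta_1=(\beta_1,1,L_1)\in\Theta_p$.

$1^0.$ \emph{An improved bound on the first class.} Put $\varrho=\rho_*(\tau_1)$. We show that, for some $\delta_1>0$,
\begin{equation}\label{eq:gain}
\phi_n(\bF_{\vartheta_1})\lap n^{-\varrho-\delta_1}.
\end{equation}
Use as the estimator any compatible element of $\bF_{\vartheta_1}$, or $0$ if there is none. We follow Section \ref{sec:det} with $r_i=1$ and $A_i=A=\lambda^{d-\beta_1}\ln n$ for both $i$. The first two terms of (\ref{eq:reduction}) are polynomially smaller than $n^{-\varrho}$, so only $Y$ has to be considered.

Put $P_1=\sigma\sqrt\lambda$ and $P_2=A/V$. By (\ref{eq:trivial}), $a\lap P_1\wedge P_2$. The computation leading to (\ref{eq:LP}) gives
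$$
P_1^{2\varrho}P_2^{1-2\varrho}(\ell/\lambda)^{d/p}\lap n^{-\varrho}\ell^{e_1},
$$
where $e_1<0$ by (\ref{eq:zone}). If $V>\lambda^{1/4}$, it follows that $Y\lap n^{-\varrho}\lambda^{-c}$.

Suppose now that $V\le\lambda^{1/4}$. Split the sum defining $v$ at $R=\sqrt\lambda$. Use (\ref{eq:point}) below this value and the second bound of (\ref{eq:kernels}) above it. We obtain
$$
a\lap\sigma\lambda^{1/4}+A\lambda^{-1/2}\le\lambda^{-1/4}(P_1+P_2).
$$
So one of the bounds $a\lap P_1$, $a\lap P_2$ improves by the factor $\lambda^{-1/4}$, and again $Y\lap n^{-\varrho}\lambda^{-c}$.

In both cases we also have $Y\lap P_1=n^{-1/2}\lambda^{\mu+(d+1)/2}$. Since $\varrho<1/2$, the smaller of the two bounds on $Y$ is $\lap n^{-\varrho-\delta_1}$. This proves (\ref{eq:gain}).

$2^0.$ \emph{The second class.} For small $\eta>0$ put
$$
\tau=\tau_1+d\eta,\qquad\tau_2=\tau+\gamma(r_2)\eta,\qquad\beta_2=\tau_2+d/r_2,\qquad\vartheta_2=(\beta_2,r_2,L_2)\in\Theta_p .
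$$
Choose $\eta$ so small that $\rho_*(\tau)<\rho_*(\tau_1)+\delta_1$ and $r_2<p(1-2\rho_*(\tau_2))$. By (\ref{eq:zone}) and Theorem \ref{th:upper}(i), $\phi_n(\bF_{\vartheta_2})\lap n^{-\rho_*(\tau_2)}$. Since $\gamma(r_2)>0$, both minimax risks are polynomially smaller than $n^{-\rho_*(\tau)}$.

$3^0.$ \emph{The union.} Take the focusing wave with $\lambda^{2\tau+2\mu+d+1}\asymp n$. Put $a=c\lambda^{-\tau}$ and $T=\lambda^\eta$, and split the wave into its peak and its tail:
$$
w_1(x)=a\zeta(x)\,\zeta(\lambda x/T)\,W_*(\lambda x),\qquad w_2(x)=-a\zeta(x)\,[1-\zeta(\lambda x/T)]\,W_*(\lambda x).
$$
By (\ref{eq:norm}) and (\ref{eq:shell}),
$$
\|w_1\|_{\beta_1,1}\lesssim a\lambda^{\tau_1}T^d=c,\qquad\|w_2\|_{\beta_2,r_2}\lesssim a\lambda^{\tau_2}T^{-\gamma(r_2)}=c .
$$
Thus $f_{w_i}\in\bF_{\vartheta_i}$ for small $c$. The difference $w_1-w_2=a\zeta W_*(\lambda\,\cdot)$ is the whole wave. By (\ref{eq:Dfocus}), $\mathcal D(w_1-w_2)\lesssim n^{-1/2}$, whereas $\|w_1-w_2\|_p\gtrsim a\lambda^{-d/p}\asymp n^{-\rho_*(\tau)}$. Lemma \ref{lem:hyp} and the two-point bound give
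$$
\phi_n(\bF_{\vartheta_1}\cup\bF_{\vartheta_2})\gtrsim n^{-\rho_*(\tau)},
$$
which proves the first assertion.

If $p>p_k+2d/(2\mu+d+1)$, then (\ref{eq:choice}) can be satisfied with $\tau_1=0$. In that case $\|w_i\|_\infty\lesssim a\to0$, so both hypotheses are probability densities. Theorem \ref{th:failure} is proved.

$4^0.$ \emph{Proof of the corollary.} Nonexistence for $p>p_c$ is Theorem \ref{th:failure}. For existence, let $r>p$. If $f$ is supported in $B_1$, then $|\Delta_jf(x)|\le C_N(2^j|x|)^{-N}\|f\|_1$ outside $B_2$. Together with H\"older's inequality on $B_2$, this gives $\bF_{(\beta,r,L)}\subset\bF_{(\beta,p,CL)}$. Also $\rho(\beta,r)=\rho(\beta,p)$. It therefore suffices to adapt over $r\in[1,p]$. In view of Theorem \ref{th:lower}, this is achieved by Theorem \ref{th:upper}(ii) if $p\le2$, and by Theorem \ref{th:upper}(iii) if $p\le p_c$ and (BR) holds. For $d=2$, apply Remark \ref{rem:BR}. \qed

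\subsection{Proof of Theorem \ref{th:restriction}}

$1^0.$ Fix $p>p_c$. Choose $\tau>-d/p$ with $p_c<p(1-2\rho_*(\tau))$, and let $\beta=\tau+d/p_c$. Then $\rho_*(\tau)<\rde(\beta)$ by (\ref{eq:zone}), and $\rho_*(\tau)<\rsp(\beta,p_c)$. By continuity, there is $\vartheta=(\beta,r,L)\in\Theta_p$ with $r<p_c$ and $\rho(\beta,r)=\rho_*(\tau)$.

$2^0.$ Let $|b|\le1$, and denote the integral in the theorem by $\mathcal Eb$. Average $b$ smoothly over rotations within distance $T^{-d-1}$ of the identity. This changes $\mathcal Eb$ by $O(T^{-d})$ on $B_T$. We may therefore assume that the derivatives of $b$ of order $N$ are $O(T^{(d+1)N})$. Stationary phase then gives $|\mathcal Eb(x)|\lesssim|x|^{-(d-1)/2}$ for $|x|\ge T^{C}$, with constants independent of $b$ and $T$.

Let $W=\operatorname{Re}\mathcal Eb$, and let $\lambda\asymp T^{C'}$ be the radius of a sphere on which $\check g$ vanishes, with $\lambda\ge4(T\vee\lambda_0)$. Since $r<p_c$, for large $C'$ we have
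$$
M_r\lesssim T^{Cd}+\lambda^{d/r-d/p_c}\lesssim\lambda^{d/r-d/p_c}.
$$

$3^0.$ The bound (\ref{eq:Dfocus}) holds, with the same proof, when $\Sigma$ is the whole unit sphere. Apply Lemma \ref{lem:two} with $a=c\lambda^{-\tau}$ and $n=\lceil\lambda^{2\tau+2\mu+d+1}\rceil$. By the hypothesis of the theorem,
$$
n^{-\rho_*(\tau)}\|W\|_{\bL_p(B_T)}\lesssim\phi_n(\bF^+_\vartheta)+n^{-1/2}\le n^{-\rho_*(\tau)+o(1)}.
$$
Since $n$ is comparable to a fixed power of $T$, we get $\|W\|_{\bL_p(B_T)}\le C_\e T^\e$. Replacing $b$ by $ib$ gives the same bound for the imaginary part. \qed

\end{document}
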